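# Large orders of the non-perturbatively renormalized 1/N expansion in 3+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The O(N) model in 3+1 dimensions is known to be renormalizable through next-to-leading order in 1/N, with a bare coupling that tends to zero from below and no wave-function counterterm. In this work, I study the series as a whole. On the entire massive branch, including strong coupling, I prove that the j-th correction to any connected correlation function is bounded by a multiple of $C^j j!$, uniformly in cutoff and volume. The continuum series therefore has a Borel transform near the origin, and it can be truncated with an ambiguity exponentially small in N. The factorial is sharp: on a four-torus, the series for the susceptibility diverges factorially for almost every mass parameter. Near the end of the branch I find its exact large-order behavior, which is set by the second solution of the gap equation and excludes ordinary Borel summation.

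> *You never know what is enough unless you know what is more than enough.*
> W. Blake, *The Marriage of Heaven and Hell*

## I. Introduction

The large N expansion is one of the few analytic tools for strongly coupled fields in four dimensions. For the O(N) model, its leading order has a massive vacuum without tachyons [1]. The coupling in this vacuum runs to zero through negative values, as in Symanzik's asymptotically free scalar theory [2].

Romatschke [3] showed that the expansion about this vacuum is finite through next-to-leading order (NLO) without a wave-function counterterm. His NLO calculation covers one value of the mass parameter. Earlier NLO renormalizations are given in Refs. [4–6]. Ref. [5] also outlines a strategy for higher orders, where it retains wave-function counterterms.

Finiteness of individual orders does not show that the expansion is under control, because the renormalized coefficients could grow arbitrarily fast. For the expansion in the coupling, de Calan and Rivasseau proved a factorial bound [7]. It does not apply here, since each order in 1/N contains all orders in the coupling.

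For the 1/N series itself, factorial bounds are known on the lattice, in two dimensions and in zero dimensions [8–10], where the coupling needs no renormalization. Its large-order behavior has been studied in quantum mechanics [11]. At negative coupling in four dimensions, there are constructions of the planar limit [12], of a hierarchical model [13] and, recently, of the Langevin dynamics for short times at large N [14]. I know of no previous bound on the growth of the 1/N coefficients in four dimensions.

In this work I prove such a bound, using only mass and coupling counterterms, and show that it is attained in finite volume.

The main tool is Polchinski's flow equation [15], written for a bilocal collective field [16] and partially Wick ordered [17]. Its ultraviolet part is solved by contraction, as was done for fermions in Ref. [18]. The solution lives in a space of factorially growing series, in the spirit of Ref. [19]. The new step is a choice of weights in which all 1/N terms become a small perturbation, uniformly over all scales.

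## II. Scalar Field Theory

Space-time is $\mathbb R^4$ or a torus of side $\ell$ and volume ${\rm vol}=\ell^4$. Accordingly, $\int_q$ means $\int d^4q/(2\pi)^4$ or ${\rm vol}^{-1}\sum_q$. The regulated action is

$$
S_E=\tfrac12\,\vec\phi\cdot\Delta_\Lambda^{-1}\vec\phi+\int d^4x\Big[\tfrac12(m_B^2-m^2)\vec\phi^{\,2}+\frac{\lambda_B}{N}(\vec\phi^{\,2})^2\Big],\qquad 
\Delta_\kappa(p)=\frac{K(p/\kappa)}{p^2+m^2}. \tag{1}
$$

The function $K$ is smooth, radial and non-increasing. It equals 1 for $|p|\le\frac12$ and 0 for $|p|\ge1$. The field is never rescaled.

With $\varepsilon\equiv1/N$, the bare parameters are formal series:

$$
m_B^2=m^2-4\lambda_B\int_q\Delta_\Lambda(q)+2\nu_B,\qquad \lambda_B=\sum_{j\ge0}\lambda_j\varepsilon^j,\qquad \nu_B=\sum_{j\ge1}\nu_j\varepsilon^j . \tag{2}
$$

Thus $m$ is the leading-order vector mass. I use units $m=1$ and assume $1\le\ell\le\infty$.

### A. Leading order large N

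Define the bubble $\Pi[\Delta](p)=\frac12\int_q\Delta(q)\Delta(q+p)$, and write $\Pi_\kappa=\Pi[\Delta_\kappa]$. The auxiliary-field propagator is $\frac8N[1/\lambda_0+8\Pi_\Lambda(p)]^{-1}$. It is renormalized by

$$
\frac1{\lambda_0}+8\Pi_\Lambda(0)=-\frac{b}{4\pi^2}. \tag{3}
$$

For $b>0$ it has no Euclidean pole, because

$$
\Pi_\Lambda(0)-\Pi_\Lambda(p)=\tfrac14\int_q[\Delta_\Lambda(q)-\Delta_\Lambda(q+p)]^2\ge0. \tag{4}
$$

In infinite volume, $b=\ln(m^2/\Lambda^2_{\overline{\rm MS}})$, and the mass parameter of Ref. [3] is $\alpha_{R0}=(1-b)e^b$. So $b>0$ is the whole massive branch $\alpha_{R0}<1$. The NLO calculation of Ref. [3] is at $b=1$.

### B. Non-perturbative renormalization: results

Amputate the propagators $\Delta_\Lambda$ from the connected $2n$-point function, after subtracting the free part if $n=1$. The result has the form

$$
-2^nn!\,N^{1-n}\sum_{\rm pairings}\delta_{a_1a_1'}\cdots\delta_{a_na_n'}\,F^\Lambda_n(p_1,p_1';\dots;p_n,p_n'),\qquad F_n^\Lambda=\sum_{j\ge0}F^\Lambda_{n,j}\,\varepsilon^j . \tag{5}
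$$

Fix any $b_{\max}>0$ and a renormalization scale $\mu$ that is large enough in terms of $b_{\max}$. The counterterms will be chosen through the conditions (17) at scale $\mu$, imposed in the volume under consideration.

**Theorem 1.** *Let $0<b<b_{\max}$. For each $\Lambda\ge\mu$ there are series $\lambda_B,\nu_B$ obeying (3) with the following property. For every $P\ge\mu$ there is a constant $C$, independent of $\Lambda$ and $\ell$, such that*

$$
|F^\Lambda_{n,j}|\le C^{n+j}j!,\qquad |F^\Lambda_{n,j}-F^{\Lambda'}_{n,j}|\le\frac{C^{n+j}j!}{\sqrt{\ln\Lambda}},\qquad|\lambda_j|\le\frac{C^{1+j}j!}{\ln\Lambda} \tag{6}
$$

*for all $n\ge1$, $j\ge0$, $\Lambda'\ge\Lambda\ge P$ and all momenta of size at most $P$. The coefficients extend holomorphically to the half-disc ${\rm Re}\,b>0$, $|b|<b_{\max}$, where (6) holds locally uniformly.*

In particular, the limits $F^\infty_{n,j}$ exist and obey the same bound.

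For the second result, let $\chi=1-2F_1^\infty(0)=\sum_j\chi_j\varepsilon^j$ be the susceptibility. On the torus, the renormalized leading-order action per component for a constant shift $\sigma$ of the squared mass is

$$
W(\sigma)=\frac{{\rm vol}\;b}{64\pi^2}\,\sigma^2+\frac12\sum_p\Big[\ln(1+\sigma\Delta_\infty)-\sigma\Delta_\infty+\tfrac12\sigma^2\Delta_\infty^2\Big]. \tag{7}
$$

For small $b$, the gap equation $W'=0$ has a second solution $\sigma_1=O(b)$ next to the vacuum $\sigma=0$.

**Theorem 2.** *Let $\ell<\infty$.*

*(a) There is $b_1>0$ such that for $0<b<b_1$ and $j\to\infty$,*

$$
\chi_j=\mathcal A\,\frac{\Gamma(j)}{S^{\,j}}\,[1+o(1)],\qquad S=W(\sigma_1)>0,\quad\mathcal A>0. \tag{8}
$$

*(b) For all $b\in(0,b_{\max})$ outside a set of logarithmic capacity zero, and hence for almost every $b$,*

$$
0<\limsup_{j\to\infty}\big(|\chi_j|/j!\big)^{1/j}<\infty .
$$

### C. All orders in large N: the flow equation

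Let $V$ be the effective interaction obtained by integrating out a field of covariance $\Delta_\Lambda-\Delta$, so that $\Delta$ is the covariance still to be integrated. Along any path of covariances $\Delta$, Polchinski's equation reads

$$
\dot V=\tfrac12V'\cdot\dot\Delta V'-\tfrac12{\rm Tr}(\dot\Delta V'').
$$

Write $V=NU(\rho)$ with $\rho(x,y)=\vec\phi(x)\cdot\vec\phi(y)/N$. The chain rule gives

$$
\dot U=-{\rm Tr}(\dot\Delta U')+2\,{\rm Tr}(U'\dot\Delta U'\rho)-2\varepsilon\int U''(x,y;x',y')\,\dot\Delta(x,x')\rho(y,y').
$$

The first term is removed by the shift $F(r)=U(r+\Delta)$. Expand $F=\sum_n\int F_n\,r^{\otimes n}$, with kernels that are symmetric within each pair of arguments and under permutations of pairs. The vacuum term $F_0$ decouples. For $n\ge1$,

$$
\begin{aligned}
\dot F_n=R_n\equiv{}&2\!\!\sum_{n_1+n_2=n+1}\!\!n_1n_2\,T(F_{n_1},F_{n_2})+2\!\!\sum_{n_1+n_2=n+2}\!\!n_1n_2\,B(F_{n_1},F_{n_2})\\
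&-2\varepsilon(n+1)\big[n\,E_1(F_{n+1})+(n+2)E_2(F_{n+2})\big].
\end{aligned} \tag{9}
$$

With $\mathbf p,\mathbf p'$ denoting lists of momentum pairs, the four operations are the symmetrizations of

$$
\begin{aligned}
T(f,f')&=f(p,q;\mathbf p)\,\dot\Delta(q)\,f'(-q,p';\mathbf p'),\\
B(f,f')&=\int_kf(k,q;\mathbf p)\,\Delta(k)\dot\Delta(q)\,f'(-k,-q;\mathbf p'),\\
E_1(f)&=\int_k\dot\Delta(k)\,f(k,p;-k,p';\mathbf p),\\
E_2(f)&=\int_{k,q}\dot\Delta(k)\Delta(q)\,f(k,q;-k,-q;\mathbf p).
\end{aligned} \tag{10}
$$

In $T$ and $B$, the momentum $q$ is fixed by conservation. By (2), the data at $\Delta=\Delta_\Lambda$ are $F_1=\nu_B$, $F_2=\lambda_B$ and $F_{n\ge3}=0$.

At order $\varepsilon^0$ one has $F_{1,0}=0$ and $\dot F_{2,0}=8B(F_{2,0},F_{2,0})$. The solution is $F_{2,0}=u(p_1+p_1')$, with

$$
\frac1{u(p)}=\frac1{\lambda_0}+8\Pi_\Lambda(p)-8\Pi[\Delta](p)
=-\frac b{4\pi^2}-8[\Pi_\Lambda(0)-\Pi_\Lambda(p)]-8\Pi[\Delta](p). \tag{11}
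$$

The rest of the system is triangular. Give $F_{n,j}$ the degree $n+3j$. Its equation contains only kernels of lower degree, apart from the linear term $B(F_{2,0},F_{n,j})$. So all kernels exist and are unique as long as $u$ stays bounded.

These kernels are the usual 1/N coefficients. Indeed, expanding (9) in the bare couplings generates the connected Feynman graphs. On paths with $0\le\Delta\le\Delta_\Lambda$, Eqs. (4) and (11) show that $u$ is holomorphic in the disc $8|\lambda_0|\Pi_\Lambda(0)<1$. By triangularity, so is every $F_{n,j}$. For $b>0$, the value (3) lies in this disc. Hence $F_{n,j}$ is the convergent sum of all graphs carrying the corresponding power of N. It does not depend on the path, and at $\Delta=0$ it equals $F^\Lambda_{n,j}$.

### D. Norms for factorially growing series

Take first $\Delta=\Delta_\kappa$, with the dot denoting $d/dt$ and $t=\ln\kappa$. Since $\Delta_\kappa$ vanishes for $|q|\ge\kappa$, Eq. (9) closes on momenta $|p_i|\le\kappa$. On this domain define

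$$
|f|_\kappa=\sum_{i=0}^2\frac{\kappa^i}{i!}\sup|\partial_{h_1}\cdots\partial_{h_i}f| . \tag{12}
$$

The supremum also runs over directions $h$ that conserve total momentum and whose components have lengths summing to at most 1. On the torus, I use (10) for continuous external momenta and sum only the loop momenta. Restricting to allowed momenta recovers the physical kernels.

For a series $f=\sum_jf_j\varepsilon^j$, put

$$
\|f\|_n=\sum_{j\ge0}\frac{\delta^j}{(n+j)^j}\,|f_j|_\kappa . \tag{13}
$$

I omit the index $n$ when it is clear. For constants, $\|\cdot\|_2$ is a Banach algebra norm. Because $(n+j)^j\le e^{n+j}j!$, a bound $\|F_n\|\le M^n$ implies a bound of the form (6).

The weights in (13) have two properties. For $n_1,n_2\le n+1$ and $j_1+j_2=j$,

$$
(n_1+j_1)^{j_1}(n_2+j_2)^{j_2}\le e\,(n+j)^j,\qquad
\frac{(n+2+j)^j}{(n+1+j)^{j+1}}\le\frac e{n+1}. \tag{14}
$$

Both follow from $(1+1/a)^j\le e$ for $a\ge j$. The first controls products. The second says that multiplication by $\varepsilon$ gains a factor $e\delta/(n+1)$. This cancels one of the two powers of $n$ in the last line of (9). Integrating the flow will cancel the other.

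In this subsection and the next, $c$ denotes constants that depend only on $K$. For $\kappa\ge1$,

$$
|\partial^i\dot\Delta_\kappa|\le c\kappa^{-2-i}\quad(i\le2),\qquad\int_k\big(\Delta_\kappa+|\dot\Delta_\kappa|\big)\le c\kappa^2 .
$$

In (10), derivatives never act on $\Delta(k)$. An admissible direction $h$ induces admissible directions on each factor, because the shift of $q$ equals, up to sign, the total shift of the other factor's external legs. With $x_n=\kappa^{2n-4}\|F_n\|$, Leibniz's rule and (14) therefore give, term by term,

$$
\kappa^{2n-4}\|R_n\|\le c\Big[\sum_{n_1+n_2\in\{n+1,\,n+2\}}n_1n_2\,x_{n_1}x_{n_2}+\delta\,n\,(x_{n+1}+x_{n+2})\Big]. \tag{15}
$$

Finally, $|f|_\kappa\le|f|_{\kappa'}$ for $\kappa\le\kappa'$. Taylor's theorem improves this for two- and four-point kernels:

$$
|f|_\kappa\le c\,\frac\kappa{\kappa'}|f|_{\kappa'}\ \ \text{if }f(0)=0,\qquad
|f|_\kappa\le c\,\frac{\kappa^2}{\kappa'^2}|f|_{\kappa'}\ \ \text{if $f$ is also even}. \tag{16}
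$$

Two-point kernels are even by pair symmetry.

### E. All orders in large N: short distances

Define

$$
\gamma(\kappa)=\frac{2\pi^2}{\ln\kappa},\qquad\bar u(\kappa)=-\Big[\frac b{4\pi^2}+8\Pi_\kappa(0)\Big]^{-1}.
$$

One has $8\Pi_\kappa(0)=1/\gamma+O(1)$, uniformly for $\ell\ge1$. Let $\theta$ be a small constant, to be fixed below, and set $\delta=\theta^3$. Take $\mu$ so large that $\gamma\le\theta^3$ and $\gamma/2\le|\bar u|\le2\gamma$ for all $\kappa\ge\mu$ and all complex $|b|<b_{\max}$.

The renormalization conditions are

$$
F_1(0)\big|_{\kappa=\mu}=0,\qquad F_2(0)\big|_{\kappa=\mu}=\bar u(\mu). \tag{17}
$$

They state that the running mass and coupling receive no 1/N corrections at the scale $\mu$.

Separate the values at zero momentum by writing

$$
F_1=\nu+H,\qquad F_2=g+G,\qquad g=\frac{\bar u}{1+w},\qquad H(0)=G(0)=0.
$$

Put $Q=R_2(0)-8g^2\dot\Pi_\kappa(0)$, so that $\frac d{dt}(1/g-1/\bar u)=-Q/g^2$. Now impose (17), together with $H=G=F_{n\ge3}=0$ at $\kappa=\Lambda$. The flow becomes a fixed-point problem $X=\Phi(X)$ for $X=(w,\nu,H,G,F_3,F_4,\dots)$:

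$$
\begin{gathered}
w=-\bar u\int_\mu^\kappa\frac{Q}{g^2}\,dt',\qquad\nu=\int_\mu^\kappa R_1(0)\,dt',\qquad H=-\int_\kappa^\Lambda[R_1-R_1(0)]\,dt',\\
G=-\int_\kappa^\Lambda[R_2-R_2(0)]\,dt',\qquad F_n=-\int_\kappa^\Lambda R_n\,dt'\quad(n\ge3),
\end{gathered} \tag{18}
$$

where $dt'=d\kappa'/\kappa'$. The condition $H(\Lambda)=0$ expresses the absence of a wave-function counterterm.

With $\omega_n=n^{-3}\gamma\,(\gamma/\theta)^{n-2}$, measure $X$ at scale $\kappa$ by

$$
[X]_\kappa=\max\Big\{2\|w\|_2,\ \frac{\|\nu\|_1}{\theta\gamma\kappa^2},\ \frac{\|H\|_1}{\theta\gamma\kappa^2},\ \frac{\theta\|G\|_2}{\gamma^2},\ \sup_{n\ge3}\frac{x_n}{\omega_n}\Big\}. \tag{19}
$$

I work in the Banach space with norm $\sup_{\mu\le\kappa\le\Lambda}[X]_\kappa$. Its elements have coefficients that are continuous in scale and momenta, together with two momentum derivatives. In addition, $\nu$ and $H$ have no $\varepsilon^0$ term. The map $\Phi$ preserves these properties.

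*Bounds on the integrands.* Suppose $[X]_\kappa\le1$. Then

$$
x_1\le2\theta\gamma,\qquad x_2\le5\gamma=40\,\omega_2,\qquad\|1/g\|\le3/\gamma .
$$

For $n\ge3$, use (15) and $\sum(n_1n_2)^{-2}\le c/n^2$. Relative to $cn\omega_n$, the terms are bounded as follows:

- $T$ terms with $n_1,n_2\ge2$ are at most $\theta$.
- $B$ terms with $n_1,n_2\ge2$ are at most $\gamma$.
- Terms containing $F_1$ are at most $\theta\gamma$.
- The $E$ terms are at most $\delta$.

For $n=1,2$, Eq. (15) can be read off directly. Thus

$$
\kappa^{2n-4}\|R_n\|\le c\,\theta\,n\,\omega_n\ \ (n\ge3),\qquad\|R_2\|\le c\gamma^2,\qquad\kappa^{-2}\|R_1\|\le c\,\theta^3\gamma . \tag{20}
$$

Two cancellations are also needed. First, the term $8B(g,g)$ drops out of $Q$. Second, $B(F_1,g)$ and $E_1(g)$ are independent of momentum, so they drop out of $R_1-R_1(0)$. Therefore

$$
\begin{aligned}
\|Q\|&\le c\big[x_1(x_2+x_3)+\gamma\|G\|+\delta(x_3+x_4)\big]\le c\,\theta\gamma^2,\\
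\kappa^{-2}\|R_1-R_1(0)\|&\le c\big[x_1^2+x_1\|G\|+\delta(\|G\|+x_3)\big]\le c\,\theta^2\gamma^2 .
\end{aligned} \tag{21}
$$

*Integration.* Insert (20) and (21) into (18).

- For $F_n$, rescaling from $\kappa'$ to $\kappa$ gives a factor $(\kappa/\kappa')^{2n-4}$. Since $\omega_n$ decreases with the scale, the new $x_n$ is at most $c\theta n\omega_n/(2n-4)\le c\theta\omega_n$.
- For $G$, Eq. (16) gives a factor $\kappa/\kappa'$. The new norm is at most $c\gamma^2$.
- For $H$, Eq. (16) gives the bound $c\theta^2\kappa^2\int_\kappa^\infty\gamma^2dt'\le c\theta^2\gamma\kappa^2$.
- For $\nu$, the product $\kappa\gamma$ increases with $\kappa$. The new norm is therefore at most $c\theta^3\gamma\kappa^2$.
- For $w$, the new norm is at most $c\theta\gamma\ln\kappa\le c\theta$.

The third item is the familiar reason for a finite field normalization: it flows at second order in a coupling that falls like $1/\ln\kappa$, cf. Refs. [2, 14].

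Comparison with (19) shows that $\Phi$ maps the unit ball into the ball of radius $c\theta$.

*Contraction.* At fixed $\kappa$, each integrand is a holomorphic function of $X(\kappa)$ on the unit ball. By Cauchy's estimate it is Lipschitz on the ball of radius $\frac12$, with constant twice its bound. The five integrations also go through with an extra factor $\gamma^{-1/2}$. In particular, $\int_\kappa^\infty\gamma^{3/2}dt'=4\pi^2\gamma^{1/2}$. Hence, on that ball,

$$
\sup_\kappa\gamma^\eta[\Phi(X)-\Phi(X')]_\kappa\le c\,\theta\,\sup_\kappa\gamma^\eta[X-X']_\kappa,\qquad\eta=0,\tfrac12 . \tag{22}
$$

Fix $\theta$ so that $c\theta\le\frac12$. The case $\eta=0$ gives a fixed point $X^\Lambda$ with

$$
[X^\Lambda]_\kappa\le\tfrac12\qquad(\mu\le\kappa\le\Lambda). \tag{23}
$$

As a uniform limit of iterates, it is holomorphic in $b$ and real for real $b$.

Define $\lambda_B=g(\Lambda)$ and $\nu_B=\nu(\Lambda)$. At order $\varepsilon^0$, the first equality in (11) together with (17) reproduces (3). The bound $\|\lambda_B\|\le4\gamma(\Lambda)$ gives the last inequality in (6).

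*Removing the cutoff.* Let $\Lambda'>\Lambda$. On $[\mu,\Lambda]$, the solution $X^{\Lambda'}$ satisfies (18) up to the contribution of $[\Lambda,\Lambda']$ to the last three integrals. By the estimates above and $\kappa/\Lambda\le\gamma(\Lambda)/\gamma(\kappa)$, this contribution has size at most $c\gamma(\Lambda)/\gamma(\kappa)$ in (19). Equation (22) with $\eta=\frac12$ then yields

$$
[X^\Lambda-X^{\Lambda'}]_\kappa\le c\sqrt{\gamma(\Lambda)/\gamma(\kappa)} . \tag{24}
$$

### F. All orders in large N: long distances

The modes below $P$ remain to be integrated. Here the coupling need not be small. Only physical momenta are needed, and no derivatives, so (12) is replaced by the supremum over $|p_i|\le P$.

**Lemma.** *Let $\Delta^{(s)}$, $0\le s\le1$, be a smooth path of covariances supported in $|p|\le P$, with $|\Delta^{(s)}|,|\partial_s\Delta^{(s)}|\le1$. Suppose the initial data of (9) satisfy $F_{1,0}=0$ and $\|F_n\|\le M^n$. Suppose also that $|F_{2,0}|\le M$ along the path. Then $|F_{n,j}|\le C^{n+j}j!$ along the path, where $C$ depends only on $M$, $P$ and $\delta$.*

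*Proof.* Use the norm (13) with a smaller parameter $\delta'$, and keep only kernels of degree $n+3j\le d$. These form a finite closed system, so their norms are continuous in $s$. Let $y_n$ be the norm of $F_n$, and $\tilde y$ that of $F_2-F_{2,0}$. Inequality (15) holds for the $y_n$, with $\delta'$ in place of $\delta$ and a constant depending on $P$.

Put $\Omega_n(s)=n^{-3}(Ae^{Ls})^{n-2}$. Choose $A\ge1$ so that $y_n(0)\le\frac12\Omega_n(0)$ for $n\ge3$. The constant $L$ is fixed below, and then $\delta'\le(Ae^L)^{-2}$. Consider the longest interval starting at $s=0$ on which

$$
y_1+\tilde y\le(Ae^L)^{-1},\qquad y_n\le\Omega_n(s)\quad(n\ge3). \tag{25}
$$

On this interval $y_2\le M+1$. For $n\ge3$, Eq. (15) then gives $\|R_n\|\le c_1n\Omega_n$, with $c_1$ depending only on $M$ and $P$. Integrating,

$$
y_n\le\Big[\frac12+\frac{c_1n}{L(n-2)}\Big]\Omega_n\le\frac34\,\Omega_n\qquad\text{for }L=12c_1 .
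$$

In the equations for $F_1$ and $F_2-F_{2,0}$, every term contains one of these two quantities or a factor $\varepsilon$. Both quantities start at order $\varepsilon$, so their initial norms are $O(\delta'/\delta)$. Gronwall's inequality gives $y_1+\tilde y\le c_2\delta'$, with $c_2$ independent of $\delta'$ and $d$.

For small enough $\delta'$, all inequalities in (25) are therefore strict, and the interval is $[0,1]$. No constant depends on $d$, so $d$ may be sent to infinity. ∎

*Proof of Theorem 1.* Apply the lemma to $\Delta^{(s)}=(1-s)\Delta_P$. The bound on the initial data is (23) at $\kappa=P$. By (4) and (11), $|u|\le4\pi^2/{\rm Re}\,b$ along the path. This proves the first inequality in (6). Holomorphy in $b$ is preserved by the triangular system.

For the second inequality, apply the lemma to the data $(1-\tau)F^{(\Lambda)}+\tau F^{(\Lambda')}$, where $F^{(\Lambda)}$ denotes the kernels at $\kappa=P$ for cutoff $\Lambda$. Let $\tau$ be complex with $|\tau|\le\tau_0=c_3\sqrt{\ln\Lambda}$. By (24), these data are uniformly bounded. The leading four-point kernel evolves as

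$$
u^{(s)}=\frac{u^{(0)}}{1+8u^{(0)}\pi_s},\qquad\pi_s=\Pi_P-\Pi[\Delta^{(s)}].
$$

At $\tau=0$, the reciprocal of the denominator equals $1-8u^{(s)}\pi_s$, which is bounded. For small $c_3$, the denominator therefore stays away from zero when $|\tau|\le\tau_0$.

The lemma now bounds the final kernels on the whole disc, where they are holomorphic in $\tau$. If $\tau_0\ge1$, Schwarz's lemma bounds their change between $\tau=0$ and $\tau=1$ by $2C^{n+j}j!/\tau_0$. If $\tau_0<1$, the first inequality in (6) already suffices. ∎

### G. Large orders on the torus

*Proof of Theorem 2(a).* Integrate the constant mode last. That is, apply the lemma with $P=\mu$ to the path

$$
\Delta^{(s)}(0)=1,\qquad\Delta^{(s)}(p)=(1-s)\Delta_\mu(p)\quad(p\neq0).
$$

By (4) and (11),

$$
-\frac1{u(0)}\ge\frac4{\rm vol},\qquad-\frac1{u(p)}\ge\frac2{\rm vol}[1-\Delta_\Lambda(p)]^2\quad(p\ne0).
$$

So $u$ is bounded uniformly as $b\to0$, and the constants of the lemma are uniform as well.

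The remaining field $\vec\phi_0$ is constant. Set $1+z={\rm vol}\,\vec\phi_0^{\,2}/N$. In radial coordinates,

$$
\chi=1+\frac{\int dz\,z\,e^{-f/\varepsilon}}{\int dz\,e^{-f/\varepsilon}},\qquad
f=\tfrac12[z-\ln(1+z)]+\varepsilon\ln(1+z)+\sum_{n\ge1}{\rm vol}^{1-n}F_n(0)\,z^n. \tag{26}
$$

The integrals stand for their Laplace expansions at $z=0$. Write $f=\sum_jf_j(z)\varepsilon^j$. By the lemma, the $f_j$ are holomorphic on a fixed disc, where $|f_j|\le C^{j+1}j!$ uniformly in $b$ and $\Lambda$. As in Sec. II F, they converge when $\Lambda\to\infty$.

The graphs that make up $f_0$ are trees of auxiliary-field lines at zero momentum. Their sum is a stationary value:

$$
f_0(z)=\tfrac12[z-\ln(1+z)]+\operatorname*{stat}_\sigma\Big\{\tfrac12\sigma z+W(\sigma)-\tfrac12[\ln(1+\sigma)-\sigma]\Big\}. \tag{27}
$$

The last term removes the constant mode from (7). With $\beta={\rm vol}\,b/32\pi^2$ and $s_3=\sum_p\Delta_\infty^3(p)\ge1$, this gives

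$$
f_0''(0)=\frac\beta{1+2\beta},\qquad f_0'''(0)=-s_3+O(b). \tag{28}
$$

Equations (27) and (28) also hold at finite cutoff, with $\Delta_\Lambda$ in place of $\Delta_\infty$. This justifies (26) at each order in $\varepsilon$. The two sides agree as power series in $\lambda_0$. Both are analytic on the segment from $0$ to the value (3), because $f_0''(0)>0$ there.

By (28), for small $b$ the function $f_0$ has a non-degenerate maximum at $z_1=(2\beta/s_3)[1+O(b)]$. Stationarity of (27) in $z$ gives $1+z=1/(1+\sigma)$. Stationarity in $\sigma$ then gives $W'(\sigma)=0$, and the stationary value is $W(\sigma)$. Therefore

$$
f_0(z_1)=W(\sigma_1)=S=\frac{2\beta^3}{3s_3^2}[1+O(b)] . \tag{29}
$$

Thus $S\to0$ as $b\to0$, while the bounds on the $f_j$ stay fixed. The appendix shows that the neighboring saddle then determines the large orders of (26). The result is (8), with

$$
\mathcal A=\frac{z_1}{2\pi}\sqrt{\frac{f_0''(0)}{|f_0''(z_1)|}}\;e^{f_1(0)-f_1(z_1)}>0 . \tag{30}
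$$

∎

*Proof of Theorem 2(b).* I use potential theory, as has been done for divergent series in dynamical systems [20]. The functions $\psi_j(b)=j^{-1}\ln(|\chi_j(b)|/j!)$ are subharmonic on the half-disc of Theorem 1, and locally uniformly bounded above.

Let $\psi=\limsup_j\psi_j$. By the Brelot–Cartan theorem, its upper semicontinuous regularization $\psi^*$ is subharmonic and equals $\psi$ outside a set of capacity zero [21, Sec. 3.4]. Part (a) gives $\psi^*\ge\psi=-\ln S>-\infty$ on $(0,b_1)$. A subharmonic function on a connected domain that is not identically $-\infty$ takes that value only on a set of capacity zero [21, Sec. 3.5]. Hence $\psi$ is finite outside a set of capacity zero. ∎

## III. Summary and Conclusions

In this work, I bounded the entire renormalized 1/N series of the O(N) model in 3+1 dimensions. The bound holds for all connected correlation functions and on the whole massive branch. It needs no wave-function counterterm and no assumption of weak renormalized coupling.

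Theorem 1 also says how far the series can be used at a given N. For $j\le N/2C$,

$$
|F^\Lambda_{n,j}|\,N^{-j}\le C^n(Cj/N)^j\le C^n2^{-j}.
$$

All truncations at orders between $N/4C$ and $N/2C$ therefore agree to within $2C^n2^{-N/4C}$, however large the cutoff is. In particular, N need not be large compared with $\ln\Lambda$ or $\ln\ln\Lambda$. The truncated bare coupling is $\lambda_0[1+O(1/N)]$ uniformly in $\Lambda$, so for large N it still tends to zero from below.

Theorem 2 shows that on a torus, for almost every $b$, the series diverges at every N. For small $b$, its Borel transform $\sum_j\chi_jt^j/j!$ grows like $-\mathcal A\ln(1-t/S)$ as $t\uparrow S$. This singularity lies on the positive axis, so there is no ordinary Borel sum. The second solution of the gap equation, which is discarded at leading order, sets the size $e^{-NS}$ of the smallest term up to powers of N.

Three limitations should be noted. The upper bound holds in infinite volume, but divergence is proved only in finite volume and in the scheme (17). The results concern the series and its truncations, and do not construct a path integral at finite N. The QCD calculation of Ref. [3] is not addressed.

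## Appendix: Large orders of the zero-mode integral

The argument is the adjacent-saddle method [22], here applied to an amplitude that is itself a factorially growing series.

Write

$$
e^{-f/\varepsilon}=e^{-f_0/\varepsilon}\sum_ia_i(z)\varepsilon^i,\qquad a_0=e^{-f_1}.
$$

For small enough $\delta$, the series $\sum_{j\ge1}f_j\varepsilon^{j-1}$ has finite algebra norm $\|\cdot\|_2$, with the supremum taken over the disc in $z$. So does its exponential. Hence $|a_i|\le C_a^{i+1}i!$, with $C_a$ independent of $b$. Take $b$ so small that $C_aS<1$.

Let $q(v)=f_0(z_1v)/(Sv^2)$. Then $q(1)=1$ and $q'(1)=-2$. Since $S$ is of order $z_1^3$, one also has $q''=O(b)$ for $|v|\le1$. Therefore

$$
q(v)=3-2v+O(b)\,(1-v)^2 .
$$

For small $b$, it follows that ${\rm Re}\,q>0$ on the closed unit disc. So $\xi(z)=\sqrt S\,v\sqrt{q(v)}$, with $v=z/z_1$, is a holomorphic square root of $f_0$.

On the unit circle, $|3-2v|^2=1+6|1-v|^2\ge(1+|1-v|^2)^2$. For small $b$ this implies

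$$
|q(v)|\ge1+\tfrac12|1-v|^2\qquad(|v|=1). \tag{A1}
$$

For holomorphic $h$, changing variables to $\xi$ gives the Laplace expansion

$$
\int dz\,h\,e^{-f_0/\varepsilon}\sim\sum_lJ_l[h]\,\varepsilon^{l+\frac12},\qquad
J_l[h]=\Gamma(l+\tfrac12)\oint_{|z|=z_1}\frac{dz}{2\pi i}\,\frac{h(z)}{\xi(z)^{2l+1}} .
$$

By (A1), the modulus of $\xi$ on the contour has a unique, non-degenerate minimum at the saddle $z_1$. At fixed $b$, this gives

$$
|J_l[h]|\le c_b\sup|h|\,\frac{\Gamma(l)}{S^l}\quad(l\ge1),\qquad
J_l[h]=\frac{\Gamma(l)}{S^l}\,\frac{h(z_1)+o(1)}{\sqrt{2\pi|f_0''(z_1)|}}\quad(l\to\infty). \tag{A2}
$$

The denominator and numerator of (26) have coefficients $I_{k,j}=\sum_{i=0}^jJ_{j-i}[z^ka_i]$, with $k=0$ and $k=1$ respectively. Divide by $\Gamma(j)S^{-j}$. By (A2), a term with $1\le i<j$ is then at most a constant times $(C_aS)^i/\binom{j-1}i$. The term $i=j$ is at most a constant times $j(C_aS)^j$. Their sum tends to zero by dominated convergence. Only $i=0$ survives:

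$$
I_{k,j}=\frac{\Gamma(j)}{S^j}\,\frac{z_1^k\,a_0(z_1)+o(1)}{\sqrt{2\pi|f_0''(z_1)|}} .
$$

It remains to take the ratio. One has $I_{1,0}=0$ and $I_{0,0}=a_0(0)\sqrt{2\pi/f_0''(0)}$, so for $j\ge1$

$$
I_{0,0}\,\chi_j=I_{1,j}-\sum_{i=1}^{j-1}\chi_i\,I_{0,j-i}.
$$

Since $\sum_{i=1}^{j-1}\Gamma(i)\Gamma(j-i)\le3\Gamma(j)/(j-1)$, induction gives $\chi_j=O(\Gamma(j)S^{-j})$. The sum is then smaller than $I_{1,j}$ by a factor $O(1/j)$. This proves (8) with the prefactor (30).

## References

[1] L. F. Abbott, J. S. Kang and H. J. Schnitzer, Phys. Rev. D **13**, 2212 (1976).

[2] K. Symanzik, Lett. Nuovo Cimento **6**, 77 (1973).

[3] P. Romatschke, *An alternative to perturbative renormalization in 3+1 dimensional field theories*, arXiv:2401.06847.

[4] R. G. Root, Phys. Rev. D **10**, 3322 (1974).

[5] A. Jakovác, *Renormalization of O(N) model in 1/N expansion in auxiliary field formalism*, arXiv:0808.1800.

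[6] G. Fejős, A. Patkós and Zs. Szép, Phys. Rev. D **80**, 025015 (2009); arXiv:1404.4426.

[7] C. de Calan and V. Rivasseau, Commun. Math. Phys. **82**, 69 (1981).

[8] J. Fröhlich, A. Mardin and V. Rivasseau, Commun. Math. Phys. **86**, 87 (1982).

[9] C. Billionnet and P. Renouard, Commun. Math. Phys. **84**, 257 (1982).

[10] L. Ferdinand, R. Gurau, C. I. Perez-Sanchez and F. Vignes-Tourneret, *Borel summability of the 1/N expansion in quartic O(N)-vector models*, arXiv:2209.09045.

[11] S. Hikami and E. Brézin, J. Phys. A **12**, 759 (1979).

[12] G. 't Hooft, Phys. Lett. B **119**, 369 (1982); V. Rivasseau, Commun. Math. Phys. **95**, 445 (1984).

[13] K. Gawędzki and A. Kupiainen, Nucl. Phys. B **257**, 474 (1985).

[14] L. Ferdinand, *Local well-posedness of the multicomponent dynamical $\Phi^4_4$*, arXiv:2612.22239.

[15] J. Polchinski, Nucl. Phys. B **231**, 269 (1984); G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta **65**, 32 (1992).

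[16] A. Jevicki and B. Sakita, Nucl. Phys. B **165**, 511 (1980). For flow equations at $N=\infty$, see M. D'Attanasio and T. R. Morris, arXiv:hep-th/9704094.

[17] C. Wieczerkowski, Commun. Math. Phys. **120**, 149 (1988).

[18] P. Duch, *Construction of Gross–Neveu model using Polchinski flow equation*, arXiv:2403.18562.

[19] L. Boutet de Monvel and P. Krée, Ann. Inst. Fourier **17**, 295 (1967).

[20] R. Pérez-Marco, Ann. of Math. **157**, 557 (2003).

[21] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[22] R. B. Dingle, *Asymptotic Expansions: Their Derivation and Interpretation* (Academic Press, 1973); M. V. Berry and C. J. Howls, Proc. R. Soc. Lond. A **434**, 657 (1991).
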